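\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Leg}{\mathcal{L}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\LEmb}{LEmb}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\HI}{HI}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ps}{ps}

\title{Legendrian loops from pseudo-isotopies}
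\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every diffeomorphism of a closed Legendrian that is pseudo-isotopic to the identity is the monodromy of a loop of Legendrians, and we prove the analogue for families. This determines the Legendrian monodromy group of the zero section of $J^1M$ when $M$ is a simply connected $4$-manifold or $S^1\times S^3$, and determines it up to finite index when $M$ is nonpositively curved of dimension at least four. The group is often not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A submanifold that travels around a loop comes back reparametrised by a diffeomorphism, well defined up to isotopy and called the \emph{monodromy} of the loop. The monodromy problem in symplectic and contact topology asks which mapping classes occur when the submanifold has to remain Lagrangian or Legendrian. For exact Lagrangians, such as the zero section of $T^*M$ for a closed manifold $M$, several restrictions are known.

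Firstly, Hu, Lalonde and Leclercq~\cite{HLL} proved that the monodromy of a Hamiltonian loop of closed weakly exact Lagrangians acts trivially on mod~$2$ homology. Secondly, for spheres, Dimitroglou Rizell and Evans~\cite{DRE} and Ekholm, Kragh and Smith~\cite{EKS} excluded certain diffeomorphisms associated with exotic spheres.

Finally, Courte and Porcelli~\cite[\S1.2]{CP} asked whether the monodromy of a loop of exact Lagrangians based at the zero section must be isotopic to the identity. For $M=T^n$ with $n\geq6$ they proved that it is isotopic to the identity through homeomorphisms, which leaves only finitely many possibilities.

In this paper we study the Legendrian form of this question. For a closed connected Legendrian $\Lambda$ in a contact manifold, let $\Leg(\Lambda)$ be the space of Legendrian submanifolds that are Legendrian isotopic to $\Lambda$. There are monodromy maps
\begin{equation}\label{eq:mon}
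    \mon\colon\pi_{k+1}\Leg(\Lambda)\longrightarrow\pi_k\Diff(\Lambda),\qquad k\geq0,
\end{equation}
and we call the image for $k=0$ the \emph{Legendrian monodromy group} $\Mon(\Lambda)$. We write $\Leg(M)$ and $\Mon(M)$ for the zero section of the $1$-jet space $J^1M=T^*M\times\R$. A loop of exact Lagrangians in $T^*M$ lifts to a loop of Legendrians in $J^1M$, so $\Mon(M)$ contains all the monodromies considered by Courte and Porcelli. To our knowledge, no nontrivial element of $\Mon(M)$ was known for any $M$.

We show that $\Mon(M)$ is often very large, and we compute it in several cases. The Lagrangian question itself is not settled here, since our loops in general have Reeb chords; see Corollary~\ref{cor:tori}.

\subsection{General Legendrians}

Let $C(\Lambda)$ be the space of pseudo-isotopies of $\Lambda$, and let $\partial\colon C(\Lambda)\to\Diff(\Lambda)$ be the restriction to the top.

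\begin{mainthm}[Theorem~\ref{thm:null}]\label{thm:A}
Let $\Lambda$ be a closed connected Legendrian in any contact manifold. For every $k\geq0$ the image of the map~\eqref{eq:mon} contains the image of
\[
    \partial_*\colon\pi_kC(\Lambda)\longrightarrow\pi_k\Diff(\Lambda).
\]
In particular, every diffeomorphism of $\Lambda$ that is pseudo-isotopic to the identity is the monodromy of a loop of Legendrians. All these families can be chosen inside any given neighbourhood of $\Lambda$.
\end{mainthm}

There is no restriction on the dimension or on $k$. The families are given by a formula, obtained in three steps.
\begin{itemize}
    \item (Proposition~\ref{prop:Psi}) The complement of the zero section in $J^1M$ is contactomorphic to the cosphere bundle of $M\times\R$.
    \item (Lemma~\ref{lem:lift}) Hence a cooriented hypersurface in $M\times\R$ gives an embedded Legendrian in $J^1M$, even if it has vertical tangencies or overhangs.
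    \item (Theorem~\ref{thm:null}) A pseudo-isotopy $F$ gives the family of hypersurfaces $F(M\times\{t\})$, whose two ends are horizontal and whose parametrisations differ by $\partial F$.
\end{itemize}

\subsection{The zero section}

Let $\PI(M)\leq\HI(M)\leq\pi_0\Diff(M)$ be the subgroups of classes that are pseudo-isotopic, respectively homotopic, to the identity. Theorem~\ref{thm:A} and the projection $J^1M\to M$ give
\begin{equation}\label{eq:sandwich}
    \PI(M)\;\leq\;\Mon(M)\;\leq\;\HI(M).
\end{equation}
The two outer groups can be compared by surgery theory, with the following outcome.

\begin{mainthm}[Theorems~\ref{thm:four} and~\ref{thm:npc}]\label{thm:B}
Let $M$ be a closed connected manifold.
\begin{enumerate}
    \item If $M$ is a simply connected $4$-manifold, then $\Mon(M)$ is the Torelli group, that is, the group of mapping classes acting trivially on $H_*(M;\Z)$.
    \item If $M=S^1\times S^3$, then $\Mon(M)=\HI(M)$, and this group contains a free abelian group of infinite rank.
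    \item If $M$ is nonpositively curved and $\dim M\geq4$, then $\Mon(M)$ has finite index in $\HI(M)$.
\end{enumerate}
\end{mainthm}

Thus every exotic diffeomorphism of a closed simply connected $4$-manifold is a Legendrian monodromy. Equivalently, its lift to $J^1M$ is contact isotopic to the identity (Proposition~\ref{prop:lifts}).

\begin{maincor}[Corollaries~\ref{cor:Ruberman}, \ref{cor:hyperbolic} and~\ref{cor:tori}]\label{cor:C}
The groups $\Mon(M)$ and $\pi_1\Leg(M)$ are not finitely generated for some closed simply connected $4$-manifolds, for all closed hyperbolic $4$-manifolds, and for all tori $T^n$ with $n\geq6$. For these tori, every homeomorphism that is homotopic to the identity is topologically isotopic to a Legendrian monodromy.
\end{maincor}

The last statement shows that the theorem of Courte and Porcelli has no Legendrian analogue.

\subsection{Related work}

Pseudo-isotopy theory was brought into this subject by Eliashberg and Gromov~\cite{EG}, through generating functions. For later developments see~\cite{AI} and the work announced in~\cite[Rem.~1.7]{Kragh}. \'Alvarez-Gavela, Igusa and Sullivan~\cite{AIS} construct Legendrians in $J^1M$ with nontrivial tube torsion. Noncontractible loops of Legendrians have been detected by contact homology~\cite{Kalman} and by generating families~\cite{SS}, and Okamoto and Poppr~\cite{OP} obtain such loops from the conormals of families of knots.

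The conormal construction is classical. Proposition~\ref{prop:Psi} is an elementary relative of the familiar identification of the cosphere bundle of $\R^{n+1}$ with the complement of the Legendrian unknot in $S^{2n+1}$, and we claim no novelty for it. Our contribution is its application to the monodromy problem.

\subsection*{Conventions}
Manifolds are smooth and contact structures are cooriented. Spaces of maps carry the $C^\infty$ topology. Throughout, $M$ is a closed connected manifold of dimension $n\geq1$.

Points of $J^1M$ are written $(q,p,z)$ with $p\in T_q^*M$, and the contact form is $\alpha=dz-p\,dq$. We put $j_c(q)=(q,0,c)$ and $j=j_0$. We will use the contactomorphisms
\[
    \tau_c(q,p,z)=(q,p,z+c),\qquad m_r(q,p,z)=(q,rp,rz),\quad r>0.
\]
We let $i_s\colon M\to M\times\R$ be the embedding $i_s(q)=(q,s)$.

Our model for $C(M)$ is the group of diffeomorphisms $F$ of $M\times\R$ that equal the identity on $M\times(-\infty,0]$ and equal $\partial F\times\Id$ on $M\times[1,\infty)$, for some $\partial F\in\Diff(M)$. By uniqueness of collars, it is equivalent to the usual model on $M\times[0,1]$.

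\section{Legendrians from hypersurfaces}\label{sec:hypersurfaces}

In Section~\ref{subsec:complement} we describe the complement of the zero section, and in Section~\ref{subsec:conormal} we use this to turn hypersurfaces into Legendrians.

\subsection{The complement of the zero section}\label{subsec:complement}

Fix a Riemannian metric on $M$, and give $M\times\R$ the product metric. Its unit cosphere bundle and canonical contact form are
\[
    S=\{(q,s,p,\sigma)\in T^*(M\times\R): |p|^2+\sigma^2=1\},
    \qquad \lambda=p\,dq+\sigma\,ds.
\]
The Reeb flow $g^t$ of $\lambda$ is the geodesic flow~\cite[\S1.5]{Geiges}. It is complete because $M$ is closed. Since the metric is a product, we have
\begin{equation}\label{eq:geodesic}
    \sigma\circ g^t=\sigma,\qquad s\circ g^t=s+t\sigma,
\end{equation}
and $g^t(q,s,0,1)=(q,s+t,0,1)$.

\begin{defn}
Define $G\colon S\to S$ and $P\colon S\to J^1M$ by
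\[
    G(x)=g^{-\sigma(x)}(x),\qquad P(q,s,p,\sigma)=(q,-e^sp,e^s\sigma),
\]
and put $\Psi=P\circ G$.
\end{defn}

\begin{prop}\label{prop:Psi}
The map $\Psi$ is a contactomorphism from $S$ onto $J^1M\setminus j(M)$. It satisfies
\begin{equation}\label{eq:Psi}
    \Psi^*\alpha=e^{s-\sigma^2}\lambda,
    \qquad
    \Psi(q,s,0,1)=(q,0,e^{s-1}).
\end{equation}
\end{prop}

\begin{proof}
The map $P$ gives polar coordinates on the vector bundle $J^1M=T^*M\oplus\R$, with radius $e^s$. It is therefore a diffeomorphism onto the complement of the zero section. Moreover,
\[
    P^*\alpha=d(e^s\sigma)+e^sp\,dq=e^s(\lambda+d\sigma).
\]

Since $\sigma$ is constant along the flow, $G$ is a diffeomorphism with inverse $x\mapsto g^{\sigma(x)}(x)$. Consider the flow map $\Gamma\colon S\times\R\to S$, $\Gamma(x,t)=g^t(x)$. Each $g^t$ preserves $\lambda$, and $\lambda$ takes the value $1$ on the Reeb field. Hence $\Gamma^*\lambda=\lambda+dt$. Restricting to the graph of $-\sigma$ we obtain $G^*\lambda=\lambda-d\sigma$.

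By~\eqref{eq:geodesic} we also have $\sigma\circ G=\sigma$ and $s\circ G=s-\sigma^2$. Therefore
\[
    \Psi^*\alpha=e^{s-\sigma^2}(\lambda-d\sigma+d\sigma)=e^{s-\sigma^2}\lambda.
\]
Finally, $G(q,s,0,1)=(q,s-1,0,1)$, which gives the second formula.
\end{proof}

\subsection{Conormal lifts}\label{subsec:conormal}

Let $E(M)$ be the space of embeddings $f\colon M\to M\times\R$ whose image is isotopic to $M\times\{0\}$. By isotopy extension, the complement of $f(M)$ has two components. We call the one that contains $M\times\{s\}$ for all large $s$ the \emph{upper side}.

\begin{defn}
For $f\in E(M)$ and $x\in M$, let $\nu_f(x)\in S$ be the unit covector at $f(x)$ that vanishes on $df(T_xM)$ and is positive on vectors pointing to the upper side. The \emph{lift} of $f$ is
\[
    L(f)=\Psi\circ\nu_f\colon M\longrightarrow J^1M.
\]
\end{defn}

\begin{lem}\label{lem:lift}
The lift $L(f)$ is a Legendrian embedding. It depends continuously on $f$, and smooth families have smooth lifts. For all $s\in\R$ and $\varphi\in\Diff(M)$ we have
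\begin{equation}\label{eq:horizontal}
    L(i_s\circ\varphi)=j_{e^{s-1}}\circ\varphi.
\end{equation}
\end{lem}

\begin{proof}
The composite of $\nu_f$ with the projection $S\to M\times\R$ is the embedding $f$, so $\nu_f$ is an embedding. For $v\in T_xM$ we have
\[
    (\nu_f^*\lambda)(v)=\langle\nu_f(x),df(v)\rangle=0.
\]
As $\dim S=2n+1$, this says that $\nu_f$ is Legendrian. By Proposition~\ref{prop:Psi}, so is $L(f)$.

The covector $\nu_f(x)$ is a smooth function of the $1$-jet of $f$ at $x$ and of the coorientation, and the coorientation by the upper side is preserved by isotopies. This gives the dependence on $f$. For $f=i_s\circ\varphi$ we have $\nu_f(x)=(\varphi(x),s,0,1)$, so~\eqref{eq:horizontal} follows from~\eqref{eq:Psi}.
\end{proof}

\begin{rem}
The usual passage from fronts to Legendrians identifies $J^1M$ with the open subset $\{\sigma>0\}$ of $S$. Among embedded hypersurfaces in $E(M)$ it applies only to graphs, and a family of graphs has trivial monodromy. Here we use an inclusion in the opposite direction, of $S$ into $J^1M$. In particular, $f(M)$ is not the front of $L(f)$.
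\end{rem}

\section{Legendrian families from pseudo-isotopies}\label{sec:families}

\subsection{The monodromy map}

Let $\iota\colon\Lambda\hookrightarrow Y$ be the inclusion of a closed connected Legendrian into a contact manifold. Let $\LEmb(\Lambda)$ be the space of Legendrian embeddings $\Lambda\to Y$ with image in $\Leg(\Lambda)$, based at $\iota$. Then $\Leg(\Lambda)=\LEmb(\Lambda)/\Diff(\Lambda)$.

By the Legendrian neighbourhood theorem~\cite[Ex.~2.5.11]{Geiges}, a neighbourhood of $\Lambda$ is contactomorphic to a neighbourhood of the zero section in $J^1\Lambda$, by a map that takes $\iota$ to $j$. In this model, Legendrians that are $C^1$-close to $\Lambda$ are sections of $J^1\Lambda\to\Lambda$, so they have preferred parametrisations. The same holds at every point of $\Leg(\Lambda)$, and therefore
\[
    \Diff(\Lambda)\longrightarrow\LEmb(\Lambda)\longrightarrow\Leg(\Lambda)
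\]
is a principal bundle. The map~\eqref{eq:mon} is its connecting map. By exactness,
\begin{equation}\label{eq:exact}
    \operatorname{im}(\mon)=\ker\big(\pi_k\Diff(\Lambda)\to\pi_k\LEmb(\Lambda)\big).
\end{equation}
For $k=0$ this says that $[\varphi]\in\Mon(\Lambda)$ if and only if $\iota\circ\varphi$ is isotopic to $\iota$ through Legendrian embeddings.

\subsection{The nullhomotopy}

In view of~\eqref{eq:exact}, Theorem~\ref{thm:A} is a consequence of the following.

\begin{thm}\label{thm:null}
The map
\[
    C(\Lambda)\longrightarrow\LEmb(\Lambda),\qquad F\longmapsto\iota\circ\partial F,
\]
is based nullhomotopic, through embeddings with image in any given neighbourhood $U$ of $\Lambda$.
\end{thm}

\begin{proof}
We start with the zero section of $J^1M$. For $F\in C(M)$ and $t\in[0,1]$ the embedding $F\circ i_t$ lies in $E(M)$, since it is isotopic to $F\circ i_0=i_0$. Define
\begin{equation}\label{eq:homotopy}
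    H_t(F)=\tau_{-e^{t-1}}\circ L(F\circ i_t)\colon M\longrightarrow J^1M.
\end{equation}
By Lemma~\ref{lem:lift} this is a Legendrian embedding, which depends smoothly on $t$ and continuously on $(t,F)$. We have $F\circ i_0=i_0$ and $F\circ i_1=i_1\circ\partial F$. Hence~\eqref{eq:horizontal} gives
\begin{equation}\label{eq:ends}
    H_0(F)=j,\qquad H_1(F)=j\circ\partial F,\qquad H_t(\Id)=j.
\end{equation}
So $H$ is a based nullhomotopy.

For a general Legendrian take $M=\Lambda$. Choose $\varepsilon>0$ such that the neighbourhood theorem embeds $\{|p|^2+z^2<\varepsilon^2\}\subset J^1M$ into $U$. Let $R(F)$ be the maximum of $(|p|^2+z^2)^{1/2}$ over the compact set $\bigcup_{t\in[0,1]}H_t(F)(M)$, and put
\[
    r(F)=\frac{\varepsilon}{1+R(F)}.
\]
This is a continuous positive function of $F$. The Legendrian embeddings $m_{r(F)}\circ H_t(F)$ take values in $\{|p|^2+z^2<\varepsilon^2\}$. They still satisfy~\eqref{eq:ends}, because $m_r$ fixes the zero section pointwise. Transporting them into $U$ gives the required nullhomotopy.
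\end{proof}

\begin{cor}\label{cor:sandwich}
For the zero section we have $\PI(M)\leq\Mon(M)\leq\HI(M)$.
\end{cor}

\begin{proof}
The first inclusion is Theorem~\ref{thm:null} on path components. For the second, compose an isotopy from $j$ to $j\circ\varphi$ with the projection $J^1M\to M$. The result is a homotopy from $\Id$ to $\varphi$.
\end{proof}

\subsection{Relation to contactomorphisms}

A diffeomorphism $\varphi$ of $M$ lifts to the contactomorphism
\[
    \widehat\varphi(q,p,z)=\big(\varphi(q),\,p\circ(d\varphi_q)^{-1},\,z\big)
\]
of $J^1M$. The monodromy group measures how much is lost in this passage.

\begin{prop}\label{prop:lifts}
We have $[\varphi]\in\Mon(M)$ if and only if $\widehat\varphi$ is isotopic to the identity through contactomorphisms of $J^1M$, with no condition on supports.
\end{prop}

\begin{proof}
Since $\widehat\varphi\circ j=j\circ\varphi$, a contact isotopy from $\Id$ to $\widehat\varphi$ restricts to a Legendrian isotopy from $j$ to $j\circ\varphi$.

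Conversely, let $[\varphi]\in\Mon(M)$. By Legendrian isotopy extension~\cite[Thm.~2.6.2]{Geiges} there is a contact isotopy $\psi_t$ with $\psi_0=\Id$ and $\psi_1\circ j=j\circ\varphi$. It suffices to deform $\chi=\psi_1^{-1}\circ\widehat\varphi$ to the identity. This map fixes the zero section pointwise, and $\chi^*\alpha=a\alpha$ for a positive function $a$.

For $r\in(0,1]$ put $\chi_r=m_r^{-1}\circ\chi\circ m_r$. By Hadamard's lemma this family extends smoothly to $r=0$, where $\chi_0$ is the vector bundle automorphism of $J^1M$ given by the normal derivative of $\chi$. Since $m_r^*\alpha=r\alpha$, we have $\chi_r^*\alpha=(a\circ m_r)\alpha$. In the limit, $\chi_0^*\alpha=b\alpha$, where $b(q)=a(q,0,0)>0$.

Write $\chi_0(q,p,z)=(q,p',z')$, with $p'$ and $z'$ linear in $(p,z)$. The equation $dz'-p'\,dq=b(dz-p\,dq)$ forces
\[
    z'=bz,\qquad p'=bp+z\,db.
\]
These formulas define a contactomorphism for every positive function $b$ on $M$. Deforming $b$ linearly to $1$ completes the isotopy.
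\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Four-manifolds}

We use the following results.
\begin{itemize}
    \item (Kreck~\cite[Thm.~1]{Kreck}) An orientation preserving diffeomorphism of a closed simply connected $4$-manifold that acts trivially on $H_2$ is pseudo-isotopic to the identity.
    \item (Lashof--Shaneson~\cite{LS}, Sato~\cite{Sato}) A diffeomorphism of $S^1\times S^3$ that is homotopic to the identity is pseudo-isotopic to the identity.
    \item (Kosanovi\'c~\cite[Thm.~A, \S4.2, \S7.2]{Kosanovic}) For an oriented $4$-manifold $M$, the image of the parameterised surgery map
    \[
        \ps\colon\pi_1\Emb(S^1\times D^3,M\#(S^1\times S^3))\longrightarrow\pi_0\Diff(M)
    \]
    lies in $\PI(M)$. It contains Watanabe's theta classes and the barbell diffeomorphisms with unknotted cuffs.
    \item (Budney--Gabai~\cite{BG1}) A family of barbell diffeomorphisms with unknotted cuffs generates a free abelian subgroup of infinite rank in $\pi_0\Diff(S^1\times S^3)$.
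\end{itemize}
The first and third of these combine with Theorem~\ref{thm:A} to give the following.

\begin{cor}\label{cor:barbells}
Let $\Lambda$ be a closed connected oriented Legendrian in any contact $9$-manifold. Then $\Mon(\Lambda)$ contains all theta classes and all barbell diffeomorphisms with unknotted cuffs. If $\Lambda$ is simply connected, then $\Mon(\Lambda)$ contains the Torelli group.\qed
\end{cor}

For example, any two parametrisations of a Legendrian $4$-sphere that induce the same orientation are isotopic through Legendrian embeddings, whatever the group $\pi_0\Diff(S^4)$ may be.

\begin{thm}\label{thm:four}
If $M$ is a closed simply connected $4$-manifold, then $\Mon(M)$ is the Torelli group. Moreover, $\Mon(S^1\times S^3)=\HI(S^1\times S^3)$, and this group contains a free abelian group of infinite rank.
\end{thm}

\begin{proof}
In the simply connected case $\HI(M)$ lies in the Torelli group, which lies in $\PI(M)$ by Kreck's theorem. For $S^1\times S^3$ we have $\HI=\PI$ by the second result above. In both cases the inclusions of Corollary~\ref{cor:sandwich} are therefore equalities. The last claim follows from Corollary~\ref{cor:barbells} and the theorem of Budney and Gabai.
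\end{proof}

By Proposition~\ref{prop:lifts}, two diffeomorphisms of a closed simply connected $4$-manifold $M$ thus have contact isotopic lifts to $J^1M$ if and only if they induce the same map on homology.

\begin{cor}\label{cor:Ruberman}
The Dehn twist on the neck of $K3\#K3$ is a nontrivial element of $\Mon(K3\#K3)$. There are closed simply connected $4$-manifolds $M$ for which $\Mon(M)$ and $\pi_1\Leg(M)$ are not finitely generated.
\end{cor}

\begin{proof}
The Dehn twist acts trivially on homology, and Kronheimer and Mrowka~\cite{KM} showed that it is not isotopic to the identity. Ruberman~\cite{Ruberman} found closed simply connected $4$-manifolds whose Torelli groups are not finitely generated. Now apply Theorem~\ref{thm:four}, and recall that $\pi_1\Leg(M)$ surjects onto $\Mon(M)$.
\end{proof}

\subsection{Nonpositively curved manifolds}

\begin{thm}\label{thm:npc}
Let $M$ be a closed nonpositively curved manifold of dimension $n\geq4$. Then $\PI(M)$, and hence $\Mon(M)$, has finite index in $\HI(M)$. For $n=4$ the index is at most the order of $H^2(M;\Z/2)$.
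\end{thm}

\begin{proof}
The claim about $\PI(M)$ is a standard consequence of topological rigidity, and we include the argument. Put $W=M\times[0,1]$, so that $\dim W\geq5$. We need two theorems.

By Farrell and Jones~\cite{FJ}, a homotopy equivalence $W\to W$ that restricts to a homeomorphism of $\partial W$ is homotopic rel boundary to a homeomorphism.

By Kirby and Siebenmann~\cite[Essays IV and V]{KS}, the smooth structures on $W$ that are standard near $\partial W$ are classified, up to isotopy rel boundary, by $[W/\partial W,\mathrm{Top}/\mathrm{O}]$. This set is finite, since $\mathrm{Top}/\mathrm{O}$ has finite homotopy groups. For $n=4$ it equals $H^3(W,\partial W;\Z/2)\cong H^2(M;\Z/2)$, since $\pi_3=\Z/2$ is the only nonzero homotopy group of $\mathrm{Top}/\mathrm{O}$ in degrees below $7$.

Let $[\varphi]\in\HI(M)$. The track of a homotopy from $\Id$ to $\varphi$ is a homotopy equivalence of $W$. So there is a homeomorphism $K_\varphi$ of $W$ that restricts to $\Id$ at the bottom and to $\varphi$ at the top. By uniqueness of collars we may assume that it is a product near the boundary. Let $\Sigma_\varphi$ be the image of the standard smooth structure under $K_\varphi$. It is standard near $\partial W$.

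Suppose that $\Sigma_\varphi$ and $\Sigma_\psi$ are isotopic rel boundary. Then there is a diffeomorphism $D\colon(W,\Sigma_\varphi)\to(W,\Sigma_\psi)$ that is the identity on $\partial W$. The composite $K_\psi^{-1}\circ D\circ K_\varphi$ is a smooth pseudo-isotopy from $\Id$ to $\psi^{-1}\circ\varphi$. Hence the number of cosets of $\PI(M)$ in $\HI(M)$ is at most the number of isotopy classes of smooth structures. The claim about $\Mon(M)$ now follows from Corollary~\ref{cor:sandwich}.
\end{proof}

\begin{cor}\label{cor:hyperbolic}
For a closed hyperbolic $4$-manifold $M$, the groups $\Mon(M)$ and $\pi_1\Leg(M)$ are not finitely generated.
\end{cor}

\begin{proof}
Budney and Gabai~\cite[Thm.~1.3]{BG2} proved that $\HI(M)$ is not finitely generated. The same then holds for its finite index subgroup $\Mon(M)$, and for the group $\pi_1\Leg(M)$ that surjects onto it.
\end{proof}

For $n\geq6$, Hatcher~\cite[Thm.~4.1]{Hatcher} and Hsiang and Sharpe~\cite[Thm.~2.5]{HS} showed that $\PI(T^n)\cong(\Z/2)^\infty$, and that this group maps isomorphically onto the kernel of $\pi_0\Homeo(T^n)\to\mathrm{GL}_n(\Z)$. See~\cite[\S1.2]{CP} for this formulation.

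\begin{cor}\label{cor:tori}
Let $n\geq6$. The image of $\Mon(T^n)$ in $\pi_0\Homeo(T^n)$ is the whole group $(\Z/2)^\infty$ of classes homotopic to the identity. In particular, $\Mon(T^n)$ and $\pi_1\Leg(T^n)$ are not finitely generated. Every loop in $\Leg(T^n)$ with nonzero image in $(\Z/2)^\infty$ has a member with a Reeb chord.
\end{cor}

\begin{proof}
The first two claims follow from Corollary~\ref{cor:sandwich} and the computation just quoted. A loop of Legendrians without Reeb chords projects to a loop of embedded exact Lagrangians in $T^*T^n$ with the same monodromy. By Courte and Porcelli~\cite[\S1.2]{CP}, this monodromy is trivial in $\pi_0\Homeo(T^n)$.
\end{proof}

\subsection{Higher homotopy groups}

Let $\mathcal{A}_k$ be the rational vector space of connected trivalent graphs with $2k$ vertices, modulo the IHX relation and the sign relations for the parity of $n$. For $n\geq4$ and $k\geq2$, Watanabe's graph surgeries give classes in $\pi_{k(n-3)-1}\Diff_\partial(D^n)$ whose rational span is mapped onto $\mathcal{A}_k$ by Kontsevich's characteristic classes. Botvinnik and Watanabe showed that these classes lift to the pseudo-isotopy space of $D^n$. For both statements see~\cite[Thms.~1.1 and~1.3]{BW}.

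\begin{cor}
Let $\Lambda$ be any Legendrian sphere of dimension $n\geq4$, for instance the zero section of $J^1S^n$. For every $k\geq2$ the map
\[
    \mon\otimes\Q\colon\pi_{k(n-3)}\Leg(\Lambda)\otimes\Q\longrightarrow\pi_{k(n-3)-1}\Diff(S^n)\otimes\Q
\]
has rank at least $\dim\mathcal{A}_k$.
\end{cor}

\begin{proof}
Extend the graph classes and their pseudo-isotopies by the identity from $D^n$ to $S^n$. This is injective on homotopy groups of diffeomorphisms, because $\Diff(S^n)\simeq\mathrm{O}(n+1)\times\Diff_\partial(D^n)$. By Theorem~\ref{thm:A} the extended classes lie in the image of $\mon$.
\end{proof}

\end{document}
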